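\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Number of Erd\H{o}s--Nagy Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flip reflects a pocket of a simple polygon across the convex hull edge that closes it. By the Erd\H{o}s--Nagy theorem, every sequence of flips ends with a convex polygon, but its length cannot be bounded in terms of the number $n$ of vertices. Overmars asked for a bound, ideally polynomial, in $n$ and the ratio $r$ of the diameter to the least distance between a vertex and a non-incident edge. We show that no polynomial bound holds for all flip sequences: there are polygons with $r=O(n)$ and nearly equal edges that admit $2^{\Omega(n)}$ flips. We also prove that no sequence is longer than $(nr)^{O(n)}$, and that always flipping the first pocket can take $2^{\Omega(\sqrt n)}$ steps with $r$ polynomial in $n$.
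\end{abstract}

\section{Introduction}

Reflecting part of a polygon is one of the simplest ways to change its shape while keeping its edge lengths, and such moves are used both to reconfigure linkages and to sample ring polymers~\cite{DO07,Toussaint05}. In 1935, Erd\H{o}s~\cite{Erdos35} asked for a proof that repeatedly reflecting the pockets of a simple polygon outward makes it convex in finitely many steps. Sz.-Nagy~\cite{Nagy39} observed that the pockets should be flipped one at a time to keep the polygon simple. The statement that every such sequence is finite is known as the \emph{Erd\H{o}s--Nagy theorem}. It has been rediscovered many times. Demaine, Gassend, O'Rourke and Toussaint~\cite{DGOT08} examine the published proofs, several of which are flawed, and give a complete one.

These proofs pass to a limit polygon and do not count the flips. Joss and Shannon (see~\cite{Grunbaum95}) found quadrilaterals that need arbitrarily many flips, so any bound must involve the geometry. Overmars asked whether there is a bound in terms of $n$ and a ratio $r$ of largest to smallest distances, and in particular a \emph{pseudopolynomial} one, that is, one polynomial in $n$ and $r$ (see~\cite{DGOT08,DO07}). Related processes do have such bounds. If pockets are rotated by a half-turn instead of being reflected, the longest sequences have length $\Theta(n^2)$~\cite{Flipturn02,Biedl06}, and a polygon can be unfolded continuously in pseudopolynomially many steps~\cite{CDIO04}. For flips, we know of no published upper bound in $n$ and $r$, and of no superpolynomial lower bound.

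We answer the question for flips made in arbitrary order, which is the setting of the Erd\H{o}s--Nagy theorem. First, every sequence has fewer than $(5n^3r^2)^n$ flips. Second, some polygons with $r=O(n)$ admit $\Omega(2^{n/4})$ flips, so there is no pseudopolynomial bound. Exponential growth persists when the edges are almost equal. For $r$ polynomial in $n$, the two results determine the logarithm of the worst case up to a factor $O(\log n)$. Third, long sequences do not need an adversary: the rule that flips the first pocket after a fixed vertex can take $2^{\Omega(\sqrt n)}$ steps. Our lower bounds say nothing about the shortest sequence for a given polygon.

The upper bound weighs the size of the largest move against a monotone potential, as Bhattacharyya, Braverman, Chazelle and Nguy\~{\^e}n~\cite{BBCN13} do for the Hegselmann--Krause system. It then uses induction on the set of moving vertices, as Burago, Ferleger and Kononenko~\cite{BFK98} do with the walls of a billiard. For the lower bound we linearize the problem and double the number of flips by adding four vertices. Burago and Ivanov~\cite{BI21} also linearize and double to obtain exponentially many collisions of hard balls. The main obstacle for flips is that they only straighten angles, so a part of the polygon that has been used cannot be restored. We get around this by building the sequence backward in time, reusing the same vertices on ever larger scales.

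\section{Preliminaries}

Let $P$ be a simple closed polygonal curve with $n\ge4$ vertices. Straight angles are allowed. Write $L$ for its perimeter, $\delta$ for the least distance between a vertex and an edge not incident to it, and $r=\operatorname{diam}(P)/\delta$. Distinct vertices are at least $\delta$ apart, so $n\le L/\delta\le nr$. The \emph{turn} $\tau(v)\in[0,\pi)$ at a vertex $v$ is the angle between the directions of its two edges.

A \emph{pocket} is a subchain whose two end vertices lie on a common edge of the convex hull and whose other points lie in the interior of the hull. The segment joining its ends is its \emph{lid}. A polygon without pockets is convex. A \emph{flip} reflects one pocket in the line of its lid, and so \emph{moves} the inner vertices of the pocket. Its \emph{depth} is the largest distance from a point of the pocket to that line.

The whole polygon lies on one side of the line of a lid, and no corner of the hull is moved. This gives the following standard facts.

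\begin{proposition}[see \cite{DGOT08}]\label{prop:expand}
A flip preserves simplicity and edge lengths, and does not decrease the distance between any two points of the curve. The new hull contains the old one.\qed
\end{proposition}

Along a sequence of flips, therefore, $L$ is constant and $\delta$ does not decrease. No turn increases, because the distance between the two neighbors of a vertex does not decrease. From now on $\delta$ refers to the initial polygon.

\begin{proposition}\label{prop:area}
A flip of depth $d$ increases the area of the hull by at least $\delta d/2$.
\end{proposition}
\begin{proof}
The lid and the reflected deepest vertex span a triangle with base at least $\delta$ and height $d$. It lies in the new hull, and its interior is disjoint from the old one.
\end{proof}

\section{Termination in Any Order}

We need two lemmas. The first says that a shallow flip can only move vertices that are almost straight.

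\begin{lemma}\label{lem:turn}
If a flip of depth $d$ moves $v$, then $\tau(v)\le\pi d/\delta$ at that time and ever after.
\end{lemma}
\begin{proof}
We may assume $d<\delta$ and $\tau(v)>0$. The triangle formed by $v$ and its neighbors $v^-,v^+$ lies in a strip of width $d$. So the altitude onto its longest side is at most $d$, and the foot of that altitude lies on the side. If this side were an edge of the polygon, the third vertex would be closer than $\delta$ to a non-incident edge. Hence the side is $v^-v^+$. The angles at $v^-$ and $v^+$ are then acute, with sines at most $d/\delta$, so each is at most $\pi d/(2\delta)$. Their sum is $\tau(v)$, which never increases.
\end{proof}

The second lemma limits how often a set of vertices can be moved in its entirety while the others stay fixed.

\begin{lemma}\label{lem:blocks}
Let $S$ be a nonempty set of vertices. Consider $B$ consecutive blocks of flips, in each of which the set of moved vertices is exactly $S$. Then $B\le\frac{3\pi}{2}\,nL^2/\delta^2$.
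\end{lemma}
\begin{proof}
If the deepest flip of a block has depth $d$, then at the end of the block every vertex of $S$ has turn at most $\pi d/\delta$. We distinguish two cases.

\paragraph{Case 1.} $S$ contains every vertex. The turns of a closed polygon sum to at least $2\pi$, so $d\ge2\delta/n$. By Proposition~\ref{prop:area}, each block adds at least $\delta^2/n$ to the area of the hull. This area is at most $L^2/(4\pi)$, and the bound follows.

\paragraph{Case 2.} Some vertex is not in $S$. The vertices outside $S$ cut the polygon into arcs with fixed ends. (There is a single closed arc if only one vertex is fixed.) For an arc of length $\ell$ whose ends are at distance $c$, put $b=\frac12\sqrt{\ell^2-c^2}$. Let $\beta$ be the largest of these numbers. Then $\beta\le L/2$, and $\beta>0$ because a straight arc with fixed ends cannot move.

Suppose a point of an arc is at distance $e$ from the segment joining its ends. If the nearest point of the segment is interior, then $\ell\ge\sqrt{c^2+4e^2}$. Otherwise $\ell\ge e+\sqrt{c^2+e^2}\ge\sqrt{c^2+4e^2}$. In both cases $e\le b$. So during all $B$ blocks the polygon stays within distance $\beta$ of the hull that it had when they began. That hull has perimeter at most $L$, so the area of the hull grows in total by at most
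\[
L\beta+\pi\beta^2\le3L\beta .
\]

Now take an arc with $b=\beta$, and let $\Theta\le\pi nd/\delta$ be the sum of the turns at its inner vertices at the end of a block. If $\Theta<\pi$, the directions of its edges lie in an interval of length $\Theta$. Projecting on the middle direction gives $c\ge\ell\cos(\Theta/2)$, and so $\beta\le\frac{\ell}{2}\sin(\Theta/2)\le L\Theta/4$. The inequality $\beta\le L\Theta/4$ is trivial if $\Theta\ge\pi$. Thus $d\ge4\beta\delta/(\pi nL)$, and each block adds at least $2\beta\delta^2/(\pi nL)$ to the area of the hull. Dividing $3L\beta$ by this amount proves the lemma.
\end{proof}

\begin{theorem}\label{thm:upper}
Every sequence of flips has length less than $(5nL^2/\delta^2)^n\le(5n^3r^2)^n$.
\end{theorem}
\begin{proof}
Let $B$ be the bound in Lemma~\ref{lem:blocks}, so that $B+1\le5nL^2/\delta^2$. In a given finite sequence, let $N(s)$ be the largest number of consecutive flips that together move at most $s$ vertices. Clearly $N(0)=0$.

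Take consecutive flips that move exactly a set $S$ of size $s\ge1$. From the beginning, repeatedly cut off the shortest block that moves all of $S$. There are at most $B$ blocks. Each block without its last flip moves fewer than $s$ vertices, and so does the remainder. Hence $N(s)+1\le(B+1)(N(s-1)+1)$, which gives $N(n)<(B+1)^n$.
\end{proof}

\section{Lower Bound for Flat Chains}\label{sec:flat}

On a chain that is almost horizontal, a flip is almost a vertical reflection. In this section we study the vertical version, with time reversed. The reverse of a flip is called a deflation~\cite{Wegner93}.

A \emph{profile} is a function $h$ on a finite set $V\subset\R$. Let $a<b$ be non-consecutive points of $V$. Call the points of $V$ in $(a,b)$ \emph{inner} and those outside $[a,b]$ \emph{outer}. The \emph{lid} is the affine function $\lambda$ that agrees with $h$ at $a$ and $b$. The \emph{step} $(a,b)$ replaces $h$ by $2\lambda-h$ at the inner points. It is a \emph{deflation} if, before the step,
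\begin{itemize}
\item[(D1)] $h>\lambda$ at every outer point, and
\item[(D2)] $h<\lambda$ at every inner point.
\end{itemize}
After a deflation, $h>\lambda$ at all points other than $a$ and $b$.

We use two properties of a fixed finite list of steps. The first is \emph{invariance}. If $h$ is replaced by $g+\alpha h$, with $g$ affine and $\alpha>0$, then all later profiles and lids change in the same way, and (D1) and (D2) are unaffected. The second is \emph{openness}. All profiles and lids depend continuously on the positions and initial heights of the points, so strict inequalities between them survive small perturbations.

Fix $D\ge12$, and put
\[
v_k=(k+1)D,\qquad s_k(x)=\max(x-v_k,0).
\]
Call an affine function \emph{$k$-low} if its slope is less than $1/2$ and its value at $v_{k+1}$ is less than $D/2$. Such a function is less than $(x-v_k)/2$ for all $x\ge v_{k+1}$.

The idea is that a deflation whose lid crosses a nearly straight chain at $v_{k-1}$ bends that chain into an approximate copy of $s_{k-1}$. The size of the copy is set by the crossing angle. We do this twice. The first angle is so small that the second bend overwhelms everything done to the first copy.

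\begin{theorem}\label{thm:flat}
For every $k\ge0$ there is a set $V_k\subset[0,v_{k+1}]$ of $4k+3$ points, at least $1$ apart and including $0$, $v_k$ and $v_{k+1}$, and a sequence $\Sigma_k$ of $3(2^k-1)$ deflations that starts from the profile $s_k$ and has only $k$-low lids.
\end{theorem}
\begin{proof}
Take $V_0=\{0,D,2D\}$ and the empty sequence. For $k\ge1$, write $u=v_{k-1}$ and $m=v_k$. Then $m=u+D\ge2D\ge24$. Put
\[
g(x)=\frac{2x}{m+1},\qquad \kappa=\frac{m-1}{m+1},\qquad z_0=\frac m\kappa=m+2+\frac2{m-1},
\]
and obtain $V_k$ from $V_{k-1}$ by adding the four points
\[
p=m+1,\qquad z=z_0+\eps,\qquad q=m+4,\qquad w=m+D.
\]
Here $\eps\in(0,1/2)$ will be chosen later. The points are at least $1$ apart. Let $\Lambda_\mu(x)=g(x)+\mu(x-u)$.

\begin{lemma}\label{lem:embed}
Let $0<\mu<2/(D+4)$. Then $\Lambda_\mu$ is $k$-low. Suppose that $h=g+2\mu s_{k-1}$ on $V_{k-1}$ and $h\ge\Lambda_\mu$ at the new points. Then $\Sigma_{k-1}$, applied to $h$ on $V_k$, consists of deflations with $k$-low lids, and it leaves the heights at $m$ and at the new points unchanged.
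\end{lemma}
\begin{proof}
The slope of $\Lambda_\mu$ is less than $2/25+1/8$. Since $g(w)<3$ and $D\ge12$, we have $\Lambda_\mu(w)<3+4D/(D+4)\le D/2$.

By invariance, (D1) and (D2) hold on $V_{k-1}$, and each lid has the form $g+2\mu\lambda$ with $\lambda$ a $(k-1)$-low function. Such a lid has smaller slope than $\Lambda_\mu$ and lies strictly below it on $[m,\infty)$. So it is $k$-low, and (D1) holds at the new points. Neither these points nor $m$ are ever inner.
\end{proof}

We now describe $\Sigma_k$ in five stages, starting from $h=s_k$. We write $f=h-g$ for the current profile measured from $g$.

\paragraph{Stage 1.} Make the step $(0,p)$. Its lid $x/(m+1)$ is $k$-low. The lid exceeds $s_k$ on $(0,p)$ and is below it beyond $p$, so this is a deflation. Afterward
\[
f=0\ \text{ on }V_{k-1},\qquad f(x)=\kappa(x-z_0)\ \text{ at }x=p,z,q,w .
\]
In particular $f(p)=-1$ and $f(z)=\kappa\eps$.

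\paragraph{Stage 2.} Make the step $(u,z)$. Its lid is $\Lambda_{\mu_1}$, where $\mu_1=\kappa\eps/(z-u)$ satisfies $0<\mu_1<2/(D+4)<\kappa$. At inner points, $f\le0<\mu_1(x-u)$. To the left of $u$, $f=0>\mu_1(x-u)$. To the right of $z$, (D1) follows from $\kappa>\mu_1$. So this is a deflation. Afterward $f=2\mu_1s_{k-1}$ on $V_{k-1}$, and $f(p)=1+2\mu_1(D+1)$.

\paragraph{Stage 3.} Apply $\Sigma_{k-1}$, as Lemma~\ref{lem:embed} permits. Afterward $f=2\mu_1F$ on $V_{k-1}$, where $F$ is the profile that $\Sigma_{k-1}$ produces from $s_{k-1}$. Note that $F$ does not depend on $\eps$.

\medskip
As $\eps\to0$ we have $\mu_1\to0$, and the present configuration tends to the one with $z=z_0$ and
\begin{equation}\label{eq:limit}
f=0\ \text{ on }V_{k-1},\qquad f(p)=1,\qquad f(x)=\kappa(x-z_0)\ \text{ at }x=z_0,q,w .
\end{equation}
We check the last two stages for this limit. By openness, they then consist of deflations with $k$-low lids for all small $\eps>0$, and we fix such an $\eps$.

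\paragraph{Stage 4.} Make the step $(u,q)$. Its lid is $\Lambda_{\mu_2}$, where
\[
\mu_2=\frac{\kappa(q-z_0)}{D+4}=\frac{2m-4}{m+1}\cdot\frac1{D+4}<\frac2{D+4}.
\]
The inner point $p$ is below the lid, because $\mu_2(p-u)\ge\frac{44}{25}\cdot\frac{13}{16}>1$. The other inner points have $f=0$ and are below it as well. Condition (D1) holds as in Stage 2. Afterward $f=2\mu_2s_{k-1}$ on $V_{k-1}$.

\paragraph{Stage 5.} Apply $\Sigma_{k-1}$ again, using Lemma~\ref{lem:embed}.

\medskip
The number of deflations is $3+2\cdot3(2^{k-1}-1)=3(2^k-1)$.
\end{proof}

\section{Lower Bound for Polygons}

We now pass from vertical reflections to true ones. Let $V\subset[0,X]$ contain $0$ and $X$. Assume that its points are at least $1$ apart and that its first and last gaps are at least $2$. For a profile $F$ on $V$ and $t>0$, let $P_t(F)$ be the polygon whose vertices are the points $(x,tF(x))$, $x\in V$, from left to right, followed by the \emph{apex} $(X/2,X/2)$.

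\begin{lemma}\label{lem:transfer}
Suppose that $F$ is the result of $T$ deflations. For all small $t>0$, the polygon $P_t(F)$ is simple, has $r\le X+1$, and admits $T$ flips whose lids join the same pairs as the deflations, in reverse order. At each flip, the line of the lid meets the polygon only at the two ends of the lid.
\end{lemma}
\begin{proof}
As $t\to0$, the polygon tends to a right isosceles triangle with a subdivided base. This limit is simple and has diameter $X$ and $\delta\ge1$, which proves the first two claims.

Write each vertex other than the apex as $(x,ty)$. Suppose the line through two of them has equation $y=\lambda(x)$, where $\lambda$ has slope $\sigma$. Euclidean reflection in this line acts on the coordinates $(x,y)$ by
\[
(x,y)\longmapsto\Big(x+\frac{2t^2\sigma e}{1+t^2\sigma^2},\ y-\frac{2e}{1+t^2\sigma^2}\Big),\qquad e=y-\lambda(x).
\]
This is continuous in $t$ and in the points involved, and at $t=0$ it is $(x,y)\mapsto(x,2\lambda(x)-y)$. Perform these reflections on the subchains given by the deflations, in reverse order. A step is its own inverse. So, by induction, the $(x,y)$-coordinates after $j$ reflections tend, as $t\to0$, to the profile obtained by undoing the last $j$ deflations.

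Just before the deflation $(a,b)$ is undone, the profile is strictly above the lid at all points other than $a$ and $b$. For small $t$, the same is true of the vertices of the polygon, including the apex. So the vertices $a$ and $b$ span an edge of the hull. The vertices between them lie above this edge and tend to interior points of it as $t\to0$. They are therefore interior to the triangle formed by this edge and the apex. Hence the subchain is a pocket and the reflection is a flip. There are finitely many steps, so all sufficiently small $t$ work for all of them.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $k\ge1$, there is a simple polygon with $n=4k+4$ vertices and $r\le3n+13$ that admits a sequence of $3(2^k-1)$ flips. In particular, the length of a flip sequence is not bounded by any polynomial in $n$ and $r$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:transfer} to Theorem~\ref{thm:flat} with $D=12$. The first gap of $V_k$ is $12$, the last is $8$, and $X=12k+24=3n+12$.
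\end{proof}

\subsection{Nearly equal edges}

The quadrilaterals of Joss and Shannon have edges of very different lengths. Our examples need neither such edges nor any degeneracy.

\begin{theorem}\label{thm:equal}
Fix $\gamma\in(0,1]$. For infinitely many $n$, there is a simple $n$-gon with $r=O(n)$ that admits $2^{\Omega(\gamma n)}$ flips, has rational vertices with no three collinear, and has all its edge lengths within a factor $1+\gamma$ of one another.
\end{theorem}
\begin{proof}
Let $j=\lfloor1/\gamma\rfloor+1$. Each edge of the limit polygon in Lemma~\ref{lem:transfer} has some length $\ell\ge1$. Cut it into $\lfloor j\ell\rfloor$ equal parts. All parts have length between $1/j$ and $(1+1/j)/j$, and their number is $n=\Theta(jk)$. The angles of the triangle are at least $\pi/4$, so the subdivided polygon has $\delta\ge1/(j\sqrt2)$ and $r=O(n)$.

Cut the edges of the polygon of Theorem~\ref{thm:lower} into the same numbers of equal parts. For small $t$, its edge lengths are within a factor less than $1+\gamma$, and $r=O(n)$. The curve is unchanged, so it admits the same flips. At each flip, all vertices other than the ends of the lid lie strictly on one side of its line, and the moved vertices are interior to the hull. These are open conditions on the initial vertices. We may therefore perturb the vertices to rational points in general position.
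\end{proof}

\subsection{Flipping the first pocket}

The \emph{first-pocket rule} walks counterclockwise from a fixed vertex, flips the first pocket that it meets, and starts over. To make it follow our sequence, we must keep the chain convex to the left of every lid. This costs $O(k)$ extra vertices at level $k$.

\begin{theorem}\label{thm:first}
For every $K\ge1$, there is a simple polygon with $n=\Theta(K^2)$ and $r=O(K^7)$ on which the first-pocket rule makes at least $2^K$ flips.
\end{theorem}
\begin{proof}
Put $D=10^8K^6$, $W=D/(10K)$ and $\eta=5/\sqrt D$. We extend the construction of Theorem~\ref{thm:flat}, for $k\le K$, and keep its notation. Some steps will be \emph{marked}. A sequence is \emph{admissible} from a profile if every step satisfies (D1) and every unmarked step satisfies (D2). Invariance, openness and Lemma~\ref{lem:embed} hold for admissible sequences, with the same proofs.

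We build $V_k$ and a sequence $\Sigma_k$ that is admissible from $s_k$ and has only $k$-low lids. The points of $V_k$ are again at least $1$ apart, but now $V_k\cap[v_k,v_{k+1})$ consists of $4k+1$ points of $[v_k,v_k+W]$. Level $0$ is unchanged.

\paragraph{Stages 0 to 5.} Begin with the marked step $(0,m)$. Its lid is $0$, it satisfies (D1), and it leaves $s_k$ unchanged. Continue with Stages 1 to 5.

Let $u=a_1<\dots<a_N$ be the points of $V_{k-1}\cap[u,m)$, so that $N\le4K$ and $a_N\le u+W$. A \emph{chord} joins two points of the graph of $f$, and an \emph{edge} is a chord between consecutive points. We claim that for small $\eps$, after Stage 5,
\begin{equation}\label{eq:slopes}
\begin{gathered}
\text{$f(m)<4$, and every edge in $[0,m]$ and every chord from an $a_i$}\\
\text{to a point of $(a_i,q]$ has slope less than $\eta$ in absolute value.}
\end{gathered}
\end{equation}
It suffices to check this when Stages 4 and 5 start from~\eqref{eq:limit}. A step reflects the slopes of the edges under its lid about their mean, weighted by horizontal length. It therefore preserves the sum of (horizontal length)$\times$(slope)$^2$ over all edges. This sum is $D$ for $s_{k-1}$, so the slopes of $F$ are at most $\sqrt D$ in absolute value. On $V_{k-1}$ we have $f=2\mu_2F$, whose slopes are less than $4/\sqrt D$ in absolute value. The values of $f$ at $m,p,z_0,q$ are
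\[
2\mu_2D,\qquad 2\mu_2(D+1)-1,\qquad 2\mu_2(z_0-u),\qquad \mu_2(D+4),
\]
all of which lie in $(0,4)$. Since $m-a_i\ge D/2$, the remaining chords have slope less than $4/\sqrt D+8/D<\eta$ in absolute value. This proves~\eqref{eq:slopes}, and we fix $\eps$ accordingly.

\paragraph{Stage 6.} Call the edge from $q$ to $w$ the \emph{arm}. On it, $f=\kappa(x-z_0)$. Put $b_0=q$, $\sigma_i=2i^2\eta$ and $\theta_i=2i(i+1)\eta$, so that
\[
\sigma_i-\theta_{i-1}=\theta_i-\sigma_i=2i\eta .
\]
For $i=1,\dots,N$, draw the line of slope $\sigma_i$ through the current point $(a_i,f(a_i))$. Let $b_i$ be the abscissa where it meets the arm, and make the step $(a_i,b_i)$. We add the points $b_i$ to $V_k$. They do not disturb the earlier stages, since the arm is not moved by those stages and, except at $q$, lies strictly above their lids.

We show by induction that the following hold after $i$ of these steps.
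\begin{itemize}
\item[(i)] Every edge in $[0,m]$ has slope at most $\theta_i+\eta$. If $i\ge1$, those in $[a_i,m]$ have slope within $\eta$ of $\theta_i$.
\item[(ii)] For $l>i$, every chord from $a_l$ to a point of $(a_l,b_i]$ has slope within $(2i+1)\eta$ of $\theta_i$.
\end{itemize}
For $i=0$ they follow from~\eqref{eq:slopes}. Assume them for $i-1$. By (i), all edges to the left of $a_i$ have slope less than $\sigma_i$, so the points there are above the new line. By (ii), chords from $a_i$ to points of $(a_i,b_{i-1}]$ have slope at most $\sigma_i-\eta$. So those points are below the line, and $b_{i-1}$ is below it by at least $\eta D/2\ge1$. As $\sigma_i<\kappa<1$, the line meets the line of the arm at some $b_i\ge b_{i-1}+1$ and is below it afterward.

By~\eqref{eq:slopes}, $f(u)\le4+\eta D\le2\eta D$, and Stage 6 does not change $f(u)$. Hence on $[a_i,w]$ the new line is at most
\[
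f(u)+2D\sigma_i\le66K^2\eta D<W/3 .
\]
The arm is higher than this at $m+W$, so $b_i<m+W$. Thus the step is a deflation. Its lid, with $g$ added back, has slope less than $1/2$ and value less than $3+W/3$ at $w$, so it is $k$-low.

The step sends each slope $s$ under the lid to $2\sigma_i-s$, and so sends $\theta_{i-1}$ to $\theta_i$. This gives (i), and also (ii) for all chords that do not end at $b_i$. By (i), the point $a_l$ is now above the lid by at most $(2i+1)\eta W\le\eta(D-W)\le\eta(b_i-a_l)$. So the chord from $a_l$ to $b_i$ has slope in $[\sigma_i-\eta,\sigma_i]$, which completes (ii).

This finishes the construction. Call a profile \emph{convex at} a point if its slope strictly increases there.

\begin{lemma}\label{lem:tidy}
Suppose that $\Sigma_k$ is admissible from a profile that is convex at all points of $(0,v_k)$. Then every step $(a,b)$ is a deflation, made when the profile is convex at all points of $(0,a)$. The final profile is again convex at all points of $(0,v_k)$.
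\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. In Stage 0, convexity gives (D2). Stages 0 and 1 have left end $0$. Each negates the change of slope at every point of $(0,m)$, so together they restore convexity there. Stages 2 and 4 have left end $u$ and do not change the profile on $[0,u]$. The induction hypothesis therefore applies to Stages 3 and 5, and the profile is convex on $(0,u)$ when Stage 6 begins. The deflation $(a_i,b_i)$ changes nothing on $[0,a_i]$ and leaves both neighbors of $a_i$ above its lid. It thus extends convexity from $(0,a_i)$ to $(0,a_i]$. After the last one, the profile is convex on $(0,m)$.
\end{proof}

By openness, $\Sigma_K$ is admissible from $s_K(x)+\xi x^2$ for small $\xi>0$, and this profile is convex at every point. Apply Lemmas~\ref{lem:tidy} and~\ref{lem:transfer}, and let the rule start from the vertex at $0$. Convexity at a vertex is an open condition, so for small $t$ it carries over to the polygons. Hence, just before the pocket $(a,b)$ is flipped, the slopes of the edges from $0$ to $a$ increase and are less than the slope of the lid. All these edges lie on the hull, so $(a,b)$ is the first pocket. The rule therefore undoes all of $\Sigma_K$, which has at least $2^K$ steps. Finally, $|V_K|=\Theta(K^2)$ and $X=(K+2)D=O(K^7)$.
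\end{proof}

\section{Discussion}

When $r$ is polynomial in $n$, the longest flip sequences have length between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. We do not know whether $2^{O(n)}r^{O(1)}$ is an upper bound, or whether the first-pocket rule can take $2^{\Omega(n)}$ steps.

The construction depends on placing one vertex per level very close to a prescribed position. It gives no control on the number of bits in the coordinates, and it does not produce exactly equilateral polygons. The worst case for equilateral polygons, and for polygons whose vertices lie on a grid of polynomial size, remains to be determined.

\end{document}
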